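\documentclass{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,indentfirst}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{Packing Sets With Two Nonmixed Gaps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set of integers whose consecutive gaps are $k$ copies of $a$ followed by $m$ copies of $b$. Natalchenko and Sagdeev determined its packing density when $k=1$ or $m=1$, and conjectured a formula for all $k$ and $m$. We give a short self-contained proof of their theorem, based on rearranging the gaps greedily. The same argument proves their conjecture in full and shows that the density equals the corresponding lonely runner parameter.
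\end{abstract}

\section{Introduction}

A finite set $M$ of positive integers defines a \emph{distance graph} $G(\Z,M)$, in which two integers are joined when their distance lies in $M$. Colourings of these graphs have been studied since the work of Eggleton, Erd\H{o}s, and Skilton~\cite{EES}; see~\cite{Liu} for a survey. The independent sets of $G(\Z,M)$ are called \emph{$M$-avoiding}. A problem of Motzkin asks for the supremum $\mu(M)$ of their upper densities.\footnote{The upper density of $A\subset\Z$ is $\limsup_{T\to\infty}|A\cap[-T,T]|/(2T+1)$. All intervals in this paper consist of integers.}

Cantor and Gordon~\cite{CG} solved this problem for $|M|\le2$. For $M=\{a,b,a+b\}$, a lower bound was found by Rabinowitz and Proulx~\cite{RP}, and Liu and Zhu~\cite{LZ} proved that it is exact. Frankl, Kupavskii, and Sagdeev~\cite{FKS} later gave another proof in the language of packings. Here $A\subset\Z$ is \emph{$S$-packing} if the translates $x+S$, $x\in A$, of a finite set $S\subset\Z$ are pairwise disjoint, and the \emph{packing density} $d_p(S)$ is the supremum of the upper densities of such sets. Since $x+S$ meets $y+S$ exactly when $x-y\in S-S$, we have $d_p(S)=\mu(M)$, where $M$ is the set of positive differences of $S$.

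Natalchenko and Sagdeev~\cite{NS} extended the three-point problem to the following family. Throughout the paper, $a,b,k,m$ are positive integers with $\gcd(a,b)=1$, and
\[
S=\{0,a,\dots,ka,\ ka+b,\dots,ka+mb\},\qquad
M=\{ia+jb:\ 0\le i\le k,\ 0\le j\le m\}\setminus\{0\}.
\]
Thus $M$ is the set of positive differences of $S$. We put $N=k+m+1$ and divide with remainder:
\[
a-b=Nd+r,\qquad d\in\Z,\quad 0\le r<N.
\]
The main result of~\cite{NS} settles the case $m=1$, and hence, by reflection, the case $k=1$.

\begin{Theorem}[{\cite[Theorem~3]{NS}}]\label{th:NS}
If $m=1$, then
\[
d_p(S)=\mu(M)=
\begin{dcases}
\frac1{k+2}, & r=0,\\
\frac{b+kd}{ka+2b}, & r=1,\\
\frac{a-d-1}{(k+1)a+b}, & 2\le r\le k+1.
\end{dcases}
\]
\end{Theorem}

Our purpose is to give a simple proof of Theorem~\ref{th:NS}. It makes no use of the assumption $m=1$, so we present it for all $k$ and $m$. Let $L=ka+mb$ and
\[
n_1=L+b,\qquad q_1=b+kd,\qquad n_2=L+a,\qquad q_2=a-m(d+1),\qquad
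\delta=\max\Big(\frac{q_1}{n_1},\frac{q_2}{n_2}\Big).
\]
We first reprove the known lower bound.

\begin{Theorem}[{\cite[Theorem~2]{NS}}]\label{th:lower}
For all $k$ and $m$, we have $d_p(S)=\mu(M)\ge\delta$.
\end{Theorem}

Our main result is that equality always holds, as conjectured in~\cite{NS}. We are not aware of an earlier proof of this conjecture.

\begin{Theorem}\label{th:main}
For all $k$ and $m$, we have
\[
d_p(S)=\mu(M)=\delta=
\begin{dcases}
\frac1{k+m+1}, & r=0,\\
\frac{b+kd}{ka+(m+1)b}, & 1\le r\le m,\\
\frac{a-m(d+1)}{(k+1)a+mb}, & m+1\le r\le k+m.
\end{dcases}
\]
\end{Theorem}

Setting $m=1$ gives Theorem~\ref{th:NS}. Let us check right away that $\delta$ has the stated value. Substituting $a-b=Nd+r$ into $n_1=Nb+k(a-b)$ and $n_2=Na-m(a-b)$, we get
\begin{equation}\label{eq:n}
n_1=Nq_1+kr,\qquad n_2=Nq_2+m(N-r).
\end{equation}
Together with $mn_1+kn_2=NL$, this yields
\[
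q_1n_2-q_2n_1=\frac{m(N-r)n_1-krn_2}{N}=mn_1-rL=(m-r)L+mb.
\]
As $0<mb<L$, it follows that $\delta=q_1/n_1$ for $r\le m$ and $\delta=q_2/n_2$ for $r>m$. If $r=0$, then $q_1/n_1=1/N$ by~\eqref{eq:n}.

The upper bound in~\cite{NS} is obtained by covering most of an interval with translates of $S$. The points of an $M$-avoiding set that remain uncovered are then charged to vacancies elsewhere. This takes six lemmas and two separate constructions, one for $a>b$ and one for $a<b$. We use instead that the gaps of $S$, taken in \emph{any} order, form a clique of $G(\Z,M)$. The new step is to choose the order greedily, according to the avoiding set at hand. After that, no charging is needed.

\vspace{1mm}
\noindent\textbf{Paper outline.} Section~\ref{sec:lower} contains the construction and Section~\ref{sec:upper} the matching upper bound. Neither relies on any outside result. Section~\ref{sec:conc} records some consequences.

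\section{Lower bound --- Proof of Theorem~\ref{th:lower}}\label{sec:lower}

We use the method of Cantor and Gordon~\cite{CG}, which is to find a multiplier that moves all of $M$ far from zero modulo a suitable integer.

Exchanging $(a,k)$ with $(b,m)$ preserves $M$. If $r>m$, it replaces $(d,r)$ by $(-d-1,N-r)$, and so it exchanges $(q_1,n_1)$ with $(q_2,n_2)$. Hence it suffices to show that $\mu(M)\ge q/n$, where $q=q_1$ and $n=n_1$. We may assume that $q>0$, as otherwise there is nothing to prove.

By~\eqref{eq:n}, we have
\[
aq-b(q+r)=(Nd+r)q-br=d(Nq+kr)=dn,
\]
so $aq\equiv b(q+r)\pmod n$. Take integers $u,v$ with $ua+vb=1$, and let $c=u(q+r)+vq$. Then
\[
ca\equiv(ua+vb)(q+r)=q+r,\qquad cb\equiv(ua+vb)q=q\pmod n.
\]
Consequently, for $0\le i\le k$ and $0\le j\le m$, not both zero,
\begin{equation}\label{eq:far}
c(ia+jb)\equiv(i+j)q+ir\pmod n,\qquad q\le(i+j)q+ir\le(k+m)q+kr=n-q.
\end{equation}

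For $0\le t<n$, let $A_t$ consist of all $x\in\Z$ such that the remainder of $cx+t$ modulo $n$ is less than $q$. If $x,y\in A_t$, then $c(x-y)$ is congruent to an integer of absolute value less than $q$, and so $x-y\notin M$ by~\eqref{eq:far}. Thus the $n$ periodic sets $A_t$ are $M$-avoiding. Every integer lies in exactly $q$ of them, so one of them has density at least $q/n$.\qed

\section{Upper bound --- Proof of Theorem~\ref{th:main}}\label{sec:upper}

Fix an $M$-avoiding set $A\subset\Z$. For $x\in\Z$ and $\ell\in\N$, write $w_\ell(x)=|A\cap[x,x+\ell)|$.

\subsection{Reduction to two intervals}

We follow the scheme of~\cite[Proposition~1]{NS}, which builds on~\cite{LZ}: test $A$ on intervals of lengths $n_1$ and $n_2$, and then apply the averaging argument of Haralambis~\cite{Har}.

\begin{Proposition}\label{prop}
For every $x\in\Z$, we have $w_{n_1}(x)\le q_1$ or $w_{n_2}(x)\le q_2$.
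\end{Proposition}

By this proposition, every integer is the left end of an interval, of length $n_1$ or $n_2$, in which $A$ has density at most $\delta$. Starting from $-T$, place such intervals one after another until $[-T,T]$ is covered. Their total length is $2T+O(1)$, and so $|A\cap[-T,T]|\le2\delta T+O(1)$ as $T\to\infty$. Hence $\mu(M)\le\delta$, which together with Theorem~\ref{th:lower} gives Theorem~\ref{th:main}.

\subsection{A greedy walk --- proof of Proposition~\ref{prop}}

A \emph{walk} is a sequence $x=x_0<x_1<\dots<x_{k+m}=x+L$ made of $k$ \emph{$a$-steps} $y\mapsto y+a$ and $m$ \emph{$b$-steps} $y\mapsto y+b$, in any order. Any two points of a walk differ by an element of $M$, so each translate of a walk contains at most one point of $A$. Summing over the translates by $0,1,\dots,\ell-1$, we obtain
\begin{equation}\label{eq:clique}
\sum_{s=0}^{k+m}w_\ell(x_s)\le\ell\qquad\text{for every }\ell\in\N.
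\end{equation}

Let $P$ be the set of the $k$ points where the $a$-steps start, let $Q$ be the set of the $m$ points where the $b$-steps start, and put $g(y)=w_a(y)-w_b(y)$. Cut the interval $[x,x+L+b)$ at the points of the walk. The piece starting at $x_s$ has length $a$ if $x_s\in P$, and length $b$ otherwise. Therefore, by~\eqref{eq:clique},
\begin{equation}\label{eq:first}
w_{n_1}(x)=\sum_{s=0}^{k+m}w_b(x_s)+\sum_{y\in P}g(y)\le b+\sum_{y\in P}g(y).
\end{equation}
If we cut $[x,x+L+a)$ instead, then the piece starting at $x_s$ has length $b$ if $x_s\in Q$, and length $a$ otherwise. Thus
\begin{equation}\label{eq:second}
w_{n_2}(x)=\sum_{s=0}^{k+m}w_a(x_s)-\sum_{y\in Q}g(y)\le a-\sum_{y\in Q}g(y).
\end{equation}

Now we choose the walk. From the current point $y$, \emph{take an $a$-step if $g(y)\le d$, and a $b$-step if $g(y)\ge d+1$}. Since $g(y)$ is an integer, one of these options applies. As soon as the steps of one kind are used up, finish the walk with the remaining steps of the other kind.

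If the $a$-steps are used up first, then $g(y)\le d$ for all $y\in P$, and \eqref{eq:first} gives $w_{n_1}(x)\le b+kd=q_1$. If the $b$-steps are used up first, then $g(y)\ge d+1$ for all $y\in Q$, and \eqref{eq:second} gives $w_{n_2}(x)\le a-m(d+1)=q_2$.\qed

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{Kappa values.} The lonely runner parameter of $M$ is $\kappa(M)=\sup_{\theta\in\mathbb R}\min_{z\in M}\|\theta z\|$, where $\|\cdot\|$ is the distance to the nearest integer. Cantor and Gordon~\cite{CG} proved that $\kappa\le\mu$ for every finite set of distances. Natalchenko and Sagdeev~\cite[Section~4]{NS} noted that their construction gives $\kappa(M)\ge\delta$ when $\gcd(a-b,N)=1$, and asked whether $\kappa(M)=\mu(M)$ throughout the family. The answer is yes. Taking $\theta=c/n$ in~\eqref{eq:far} shows that $\kappa(M)\ge\delta$ with no extra assumption, and $\delta=\mu(M)$ by Theorem~\ref{th:main}.

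\vspace{1mm}
\noindent\textbf{Colourings.} For any finite set of distances, the fractional and circular chromatic numbers of the distance graph satisfy $1/\mu=\chi_f\le\chi_c\le1/\kappa$; see~\cite{CLZ,Liu}. For our set $M$, both of them therefore equal $1/\delta$.

\vspace{1mm}
\noindent\textbf{Coverings.} Our upper bound rests on the fact that an $S$-packing set remains a packing when the gaps of $S$ are permuted. We have no substitute for this fact in the covering problem posed in~\cite[Section~4]{NS}, and the present argument does not determine the covering density of $S$.

\end{document}
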